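\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\wL}{\widetilde{\mathcal{L}}}
\newcommand{\pc}{^{\wedge}_p}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

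\title{Fixed points and homotopy fixed points of $p$-local compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every unipotent Frobenius automorphism of a $p$-local compact group has a $p$-local finite group of fixed points, and that the fixed points of its iterates approximate the given group. They agree with the homotopy fixed points exactly when the group is a $p$-compact group. More generally, for an arbitrary self-equivalence of the classifying space we determine which components of the homotopy fixed point space are classifying spaces of $p$-local finite groups.
\end{abstract}

\maketitle

Fix a prime $p$. The $p$-local compact groups of C. Broto, R. Levi and B. Oliver \cite{BLO3} are algebraic models for the $p$-completed classifying spaces of finite groups, compact Lie groups and $p$-compact groups. A. Gonzalez \cite{Go2} proved that each of them is approximated by $p$-local finite groups, namely by the fixed points of sufficiently high iterates of an unstable Adams operation.

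The model for this result is a connected reductive group in characteristic different from $p$, and there much more is true. Any Steinberg endomorphism can be used, with no need to iterate it first. Moreover, by a theorem of E. M. Friedlander \cite[Theorem 12.2]{Fr}, fixed points and homotopy fixed points agree after $p$-completion. The comparison with homotopy fixed points for $p$-local compact groups was proposed in the introduction of \cite{Go1}. In this paper we determine how much of the classical picture survives.

We first fix some terminology. Let $\g=(S,\FF,\LL)$ be a $p$-local compact group, with maximal torus $T\le S$ and classifying space $B\g=|\LL|\pc$. An \emph{automorphism} of $\g$ is an isotypical automorphism $\sigma$ of $\LL$ that preserves inclusions. It acts on $S$. We call $\sigma$ \emph{unipotent} if it has $p$-power order on $S/T$ and on $T[p]=\{t\in T\mid t^p=1\}$, and \emph{Frobenius} if $\sigma^k$ has finitely many fixed points in $T$ for every $k\ge1$. An unstable Adams operation has both properties whenever its degree has infinite order and is congruent to $1$ modulo $p$. For a pointed self-equivalence $\sigma$ of a space $U$, we write $U^{h\sigma}$ for the homotopy equalizer of $\sigma$ and the identity, and $U^{h\sigma}_0$ for its base component.

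\begin{Th}\label{thmA}
Let $\sigma$ be a unipotent Frobenius automorphism of a $p$-local compact group $\g$, and set $\sigma_i=\sigma^{p^i}$. There is a canonical sequence $Z_0\to Z_1\to\cdots\to B\g$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For every $i\ge0$, $Z_i$ is the classifying space of a $p$-local finite group. Its Sylow subgroup is $C_S(c_{s_i}\sigma_i)$ for some $s_i\in S$, and its fusion system $\FF_i$ is a subsystem of $\FF$. For large $i$ one can take $s_i=1$, and each morphism of $\FF$ between finite subgroups lies in almost all $\FF_i$.
\item $(\hocolim Z_i)\pc\simeq B\g$. For $i\le j$, the group $\Z/p^{j-i}$ acts on $Z_j$, and $Z_i$ is the base component of the homotopy fixed points.
\item There are natural maps $\kappa_i\colon Z_i\to (B\g)^{h\sigma_i}_0$. If $B\g$ is the classifying space of a $p$-compact group, then every $\kappa_i$ is an equivalence. Otherwise none of the spaces $(B\g)^{h\sigma_i}_0$ is the classifying space of a $p$-local finite group.
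\end{enumerate}
\end{Th}

Unipotence cannot be dropped from (i), even for Adams operations (Example \ref{ex1}). Part (iii) characterizes the $p$-compact groups among the $p$-local compact groups; the problem of finding such characterizations is discussed in \cite{BLO4}.

For $p$-compact groups we can treat all self-equivalences. Call a pointed self-equivalence $\sigma$ of $U$ \emph{nondegenerate} if $1-\sigma$ is invertible on $\pi_k(U)\otimes\Q$ for all $k\ge2$.

\begin{Th}\label{thmB}
Let $X$ be a $p$-compact group and let $\sigma$ be a pointed self-equivalence of $BX$. Then $(BX)^{h\sigma}_0$ is the classifying space of a $p$-local finite group if and only if $\sigma$ is nondegenerate.
\end{Th}

Besides Friedlander's theorem, the closest earlier results are the following. Broto and J. M. M{\o}ller \cite[Theorem A]{BM} treat the case where $p$ is odd, $X$ is simply connected, and $\sigma$ is an Adams operation $\psi^q$ composed with an automorphism of finite order prime to $p$. Levi and Oliver \cite{LO} treat $\psi^q$ acting on the $2$-compact group $DI(4)$. As noted in \cite{GL}, these results rest on case-by-case arguments. Our proof is uniform and does not use the classification of $p$-compact groups.

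Every automorphism $\sigma$ of $\g$ has a prime-to-$p$ part $\tau$. It acts with finite order on a model of $B\g$, and is trivial when $\sigma$ is unipotent (Definition \ref{jordan}). The next result covers every component of the homotopy fixed points of every self-equivalence of $B\g$ (Remark \ref{allcomp}).

\begin{Th}\label{thmC}
Let $\sigma$ be an automorphism of a $p$-local compact group $\g$, with prime-to-$p$ part $\tau$. Then $(B\g)^{h\sigma}_0$ is the classifying space of a $p$-local finite group if and only if $\sigma$ is nondegenerate and the base component of $(B\g)^{h\langle\tau\rangle}$ is the classifying space of a $p$-compact group.
\end{Th}

Theorem \ref{thmB} is deduced from a recognition theorem for $p$-local finite groups, Theorem \ref{recog}, which may be of independent use. Neither depends on \cite{Go2}. Theorems \ref{thmA} and \ref{thmC} do use the approximation theorem of \cite{Go2} as an input. The sequence $\{Z_i\}$ is interleaved with the one constructed there. We do not claim that the two agree term by term, nor that the linking systems of the $Z_i$ embed in a telescopic linking system of $\g$.

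Several ideas come from earlier work. The use of centralizers of elements of order $p$ to prove saturation is taken from \cite{LO,BM}. Splitting off the prime-to-$p$ part of an automorphism is the untwisting of \cite{BM,GL}. The negative half of Theorem \ref{thmA}(iii) is a topological analogue of the theorems in which finiteness of Hochschild homology forces smoothness, such as \cite{AI}, and its proof uses Koszul complexes in the manner of \cite{DGI}.

\medskip
\emph{Organization of the paper.} Section \ref{Sback} lists the results that we quote and constructs invariant approximations. Section \ref{Sfix} defines the spaces $Z_i$ and proves parts (i) and (ii) of Theorem \ref{thmA}. Section \ref{Srec} contains the recognition theorem. Section \ref{Scomp} proves Theorem \ref{thmB} and the positive half of Theorem \ref{thmA}(iii). Section \ref{Sgen} proves the negative half and Theorem \ref{thmC}.

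\tableofcontents

\section{Background on $p$-local compact groups}\label{Sback}

Coefficients are in $\F_p$ unless stated otherwise, fibres are homotopy fibres, and $V=\Z/p$. We write $H^*_{\Q}(U)=H^*(U;\Z_p)\otimes\Q$, and $\Ind(A)$ for the indecomposables of a connected graded algebra $A$. A space is \emph{$\F_p$-finite} if its total homology is finite. It has \emph{finite $p$-type} if it has finitely many components, each with $\pi_1$ a finite $p$-group and with $\pi_k$ a finitely generated $\Z_p$-module for $k\ge2$. Spaces of finite $p$-type are $p$-complete and have finite homology in each degree.

\subsection{Subgroups of a space}

A \emph{subgroup} of a space $U$ is a pair $(P,f)$, where $P$ is a finite $p$-group and $f\colon BP\to U$ is essential on every subgroup of order $p$. A \emph{morphism} $(P,f)\to(P',f')$ is a homomorphism $\varphi$ with $f'\circ B\varphi\simeq f$. It is necessarily injective. A map of spaces is \emph{monic} if it takes subgroups to subgroups. If $x\in Z(P)$ and $x^p=1$, we define $\mu_x\colon P\times V\to P$ by $\mu_x(g,a)=gx^a$, and write $f_x\colon BV\to U$ for the restriction of $f$ along $1\mapsto x$.

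We say that $U$ has \emph{property} (N) if the inclusion of the constant maps $U\to\Map(BV,U)$ is an equivalence onto a union of components. Equivalently, $\Map_*(BV,\Omega U)\simeq *$ at every base point.

\begin{lmm}\label{null}
Suppose that $U$ has property {\rm(N)}.
\begin{enumerate}[\rm(i)]
\item If a discrete group $\Gamma$ acts on $U$, then $U^{h\Gamma}$ has property {\rm(N)} and $U^{h\Gamma}\to U$ is monic. In particular, evaluation $\Map(B\Gamma,U)\to U$ is monic.
\item For $f\colon BP\to U$ and $x$ as above, $\Map(BP,U)_f\to\Map(BP\times BV,U)_{f\circ B\mu_x}$ is an equivalence.
\end{enumerate}
\end{lmm}

\begin{proof}
The maps $BV\to U^{h\Gamma}$ that become null in $U$ form the homotopy fixed points of the space of null maps $BV\to U$. That space is $U$, which proves (i). For (ii), an automorphism of $P\times V$ turns $\mu_x$ into the projection onto $P$.
\end{proof}

For the definitions of fusion systems, linking systems and their centralizers we refer to \cite{BLO2,BLO3}. We use the following known results.

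\begin{enumerate}[(A)]
\item Lannes' functor $T_V=\mathrm{Id}\oplus\overline T_V$ is exact. If $U$ and $\Map(BV,U)$ have finite $p$-type, then $T_VH^*(U)\cong H^*(\Map(BV,U))$ \cite[\S3.4]{La}, \cite{Mo}. An unstable module $M$ has $\overline T_VM=0$ if and only if it is locally finite over the Steenrod algebra \cite[Theorem 6.2.1]{Sch}. If $F$ is $p$-complete and $\F_p$-finite, then $\Map_*(BV,F)\simeq*$ \cite{Mi,La}.

\item Let $X$ be a $p$-compact group, with identity component $X_0$, and let $\dim X$ be the top degree of $H_*(X)$. The following facts are in \cite{DW}. The space $BX$ has finite $p$-type and property (N), the ring $H^*(BX)$ is noetherian, and $[BV,BX]$ is finite. Every subgroup $BP\to BX$ has $\F_p$-finite fibre $X/P$. For a finite $p$-group $Q$ and $\rho\colon BQ\to BX$, the space $\Map(BQ,BX)_\rho$ is the classifying space of a $p$-compact group $C_X(\rho)$, and its evaluation map to $BX$ has $\F_p$-finite fibre. The ring $H^*_{\Q}(BX_0)$ is polynomial, its indecomposables are dual to $\pi_*(BX_0)\otimes\Q$, and it is the ring of Weyl group invariants in the rational cohomology of the classifying space of a maximal torus. Finally, $H^{\dim X}(X_0;\Z_p)\cong\Z_p$ by \cite[\S7]{Br}.

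\item Let $\g$ be a $p$-local compact group. Then $B\g$ has finite $p$-type and $S\to\pi_1(B\g)$ is onto \cite[\S4]{BLO3}. For a discrete $p$-toral group $Q$, the set $[BQ,B\g]$ is $\Hom(Q,S)$ modulo $\FF$-conjugacy \cite[Theorem 6.3]{BLO3}. If $\rho(Q)$ is fully centralized, then $\Map(BQ,B\g)_{B\rho}\simeq BC_{\g}(\rho(Q))$. In particular $B\g$ has property (N). The ring $H^*(B\g)$ is the ring of $\FF$-stable elements in $H^*(BS)$. For these statements see \cite[Theorems 5.8 and 6.3]{BLO2} when $S$ is finite, and \cite[Theorems 4.4 and 5.4]{Go2} in general. When $S$ is finite, $H^*(B\g)$ is noetherian and the homotopy groups of $B\g$ are finite \cite[\S7]{CL}.

\item Let $U$ be the classifying space of a $p$-local finite group. Then so are the connected covering spaces of $U$, the Borel construction of any action of a finite $p$-group on $U$, and the total space of any principal $BV$-fibration over $U$ \cite[Theorems A, B, D and E]{BCGLO}.

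\item A fusion system $\FF$ over a finite $p$-group $S$ is saturated if there is a set $\mathfrak X$ of elements of order $p$ with three properties \cite[Proposition 1.1]{LO}. Every element of order $p$ is $\FF$-conjugate to an element of $\mathfrak X$. If $x$ is $\FF$-conjugate to $y\in\mathfrak X$, then some morphism $C_S(x)\to C_S(y)$ of $\FF$ sends $x$ to $y$. For each $y\in\mathfrak X$, the system $C_\FF(y)$ is saturated.

\item Let $\FF$ be saturated. If the homotopy functor $P\mapsto BP$ on the centric orbit category of $\FF$ is lifted to a diagram of spaces, then the homotopy colimit of the diagram is the nerve of a centric linking system associated to $\FF$ \cite[Proposition 4.6]{BLO3}.
\end{enumerate}

Two consequences of (C) will be used often. A subgroup of largest order in the classifying space of a $p$-local finite group is a Sylow subgroup. A monic map between two such classifying spaces induces an embedding of Sylow subgroups and of fusion systems, and it is an equivalence if this embedding is an isomorphism of fusion systems.

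\subsection{Self-equivalences}

Let $U$ be a connected space of finite $p$-type with a pointed self-equivalence $\sigma$. The map $U^{h\sigma}\to U$ has fibre $\Omega U$, and its connecting map is the \emph{Lang map}
$$\ell\colon\Omega U\to\Omega U,\qquad \ell(x)=x^{-1}\sigma(x).$$
For $k\ge1$ this gives exact sequences
\begin{equation}\label{les}
0\to\pi_{k+1}(U)/(1-\sigma)\to\pi_k(U^{h\sigma}_0)\to\pi_k(U)^\sigma\to1.
\end{equation}
Thus $\sigma$ is nondegenerate if and only if the homotopy groups of $U^{h\sigma}_0$ are finite, and then they are $p$-groups. We call $\sigma$ \emph{unipotent on $U$} if it has $p$-power order on $\pi_1(U)$ and on each $\pi_k(U)/p$.

\begin{lmm}\label{unip}
If $\sigma$ has $p$-power order on each $H^k(U)$, then it is unipotent on $U$. If it is unipotent on $U$, then it has $p$-power order on each $H^k(\Omega\widetilde U)$, where $\widetilde U$ is the universal cover.
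\end{lmm}

\begin{proof}
Finite $\F_p$-vector spaces on which $\sigma$ has $p$-power order are closed under subquotients, extensions and tensor products. Let $\pi=\pi_k(U)$ be the first nontrivial homotopy group. Since $\Hom(\pi,\F_p)=H^k(U)$, the map $\sigma$ is unipotent on $K(\pi,k)$, and so has $p$-power order on each of its cohomology groups. By the Eilenberg--Moore spectral sequence \cite{Dw}, the same holds for the cohomology of the fibre of $U\to K(\pi,k)$. Induction gives the first claim. The second follows from the Serre spectral sequences of the Postnikov tower of $\Omega\widetilde U$.
\end{proof}

\subsection{Invariant approximations}

Let $P\mapsto P^\bullet$ be the bullet construction of \cite[\S3]{BLO3}. Let $\wL\supseteq\LL$ be the telescopic linking system of \cite[Example 2.8]{Go2}. Its objects are the subgroups $P\le S$ with $P^\bullet$ centric, and its morphisms are the restrictions of those of $\LL$. The kernel of $\mathrm{Aut}_{\wL}(P)\to\mathrm{Aut}_{\FF}(P)$ is $C_S(P)$, and automorphisms of $\g$ extend uniquely to $\wL$. The main result of \cite{Go2} takes the following form; see 3.2, 3.5, 3.6, 3.8, 3.11, 4.3 and the proof of Theorem 3.18 there.

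\begin{thm}[Gonzalez]\label{gon}
There is an unstable Adams operation $\Psi$ on $\g$ with the following properties. Let $R_n=C_S(\Psi^{p^n})$, and let $\KK_n\subseteq\wL$ consist of the objects contained in $R_n$ and the morphisms between them that are fixed by $\Psi^{p^n}$.
\begin{enumerate}[\rm(i)]
\item $\KK_n$ is finite, and $Y_n=|\KK_n|\pc$ is the classifying space of a $p$-local finite group with Sylow subgroup $R_n$. Also $R_0^\bullet=S$.
\item $S=\bigcup R_n$, and each morphism of $\wL$ is fixed by some $\Psi^{p^n}$. Each morphism of $\FF$ between finite subgroups lies in the fusion system of $Y_n$ for large $n$.
\item For $\KK=\bigcup\KK_n$ we have $\hocolim|\KK_n|\simeq|\KK|\simeq|\wL|\simeq|\LL|$, and $H^k(B\g)=\lim H^k(Y_n)$.
\end{enumerate}
\end{thm}

By (ii), $\KK$ is the full subcategory of $\wL$ on its finite objects. We use $Y=|\KK|\pc$, pointed at the object $R_0$, as our model for $B\g$.

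\begin{lmm}\label{invar}
Let $\sigma$ be an automorphism of $\g$. After replacing $\Psi$ by some $\Psi^{p^n}$, it commutes with $\sigma$, so that $\sigma$ acts on every $\KK_n$. If $\sigma$ is unipotent, then its order on every $\KK_n$ is a power of $p$.
\end{lmm}

\begin{proof}
There are finitely many $S$-conjugacy classes of subgroups of the form $P^\bullet$, and each set $Q\backslash\mathrm{Mor}_{\LL}(P,Q)$ is finite. Hence there is a finite set $\mathcal M$ of morphisms such that an automorphism of $\g$ is determined by its values on $T$ and on $\mathcal M$. We may assume that $\Psi$ fixes $\mathcal M\cup\sigma(\mathcal M)$. Then $\sigma^{-1}\Psi\sigma$ and $\Psi$ both fix $\mathcal M$, and they act on $T$ by the same power map. So they are equal.

Suppose that $\sigma$ is unipotent. Then it has $p$-power order on $R_n\cap T$ and on $R_n/(R_n\cap T)$, and hence on $R_n$. Let $\alpha$ be a $p$-power iterate of $\sigma$ that is trivial on $R_n$. For a morphism $\varphi$ of $\KK_n$, the morphisms $\alpha(\varphi)$ and $\varphi$ have the same image in $\FF$. Thus $\alpha(\varphi)=\varphi\circ z$ for some $z\in S$. This element is fixed by $\Psi^{p^n}$, so it lies in $R_n$ and is fixed by $\alpha$. Therefore $\alpha^k(\varphi)=\varphi\circ z^k$, and $\alpha$ has $p$-power order on $\KK_n$.
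\end{proof}

\begin{defi}\label{jordan}
Some power $\sigma^e$ with $e$ prime to $p$ is unipotent. On each $\KK_n$ write $\sigma=\tau\upsilon$, where $\tau$ and $\upsilon$ are powers of $\sigma$, $\tau^e=1$, and $\upsilon$ has $p$-power order. These decompositions are compatible, so they define commuting pointed automorphisms $\tau$ and $\upsilon$ of $Y$. We call $\tau$ the \emph{prime-to-$p$ part} of $\sigma$.
\end{defi}

Each finite group $H^k(Y)$ injects into some $H^k(Y_n)$. Hence $\upsilon$ is unipotent on $Y$, by Lemma \ref{unip}.

\begin{rmk}\label{allcomp}
Every self-equivalence of $B\g$ is induced by an isotypical equivalence of $\LL$ \cite[Theorem 7.1]{BLO3}. Factoring the image of each inclusion $P\le S$ as an isomorphism followed by an inclusion, one replaces it by a naturally isomorphic automorphism $\sigma$ of $\g$. Since $S\to\pi_1(B\g)$ is onto, every component of $(B\g)^{h\sigma}$ is the base component for $c_s\sigma$, for some $s\in S$.
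\end{rmk}

\section{Fixed points of Frobenius automorphisms}\label{Sfix}

In this section we construct the spaces $Z_i$. They are homotopy fixed points of finite $p$-groups acting on the invariant approximations of Lemma \ref{invar}.

\begin{hyp}\label{hyp}
Let $\sigma$ be a unipotent Frobenius automorphism of $\g$, set $\sigma_i=\sigma^{p^i}$, and let $\Psi$ commute with $\sigma$. Choose integers $m_0<m_1<\cdots$ such that the action of $\Z$ on $\KK_n$ generated by $\sigma$ factors through $\Gamma_n=\Z/p^{m_n}$.
\end{hyp}

\begin{defi}
Let $Z_{i,n}$ be the base component of $\Map(E\Gamma_n,Y_n)^{p^i\Z}=Y_n^{h(p^i\Gamma_n)}$, and set $Z_i=\hocolim_nZ_{i,n}$. The maps $E\Z\to E\Gamma_n$ and $Y_n\to Y$ induce $\kappa_i\colon Z_i\to Y_0^{h\sigma_i}$, where the target is the base component of $Y^{h\sigma_i}$.
\end{defi}

To avoid confusion with the first term of the sequence $\{Y_n\}$, we denote this target by $W_i$ from now on. The inclusions of fixed points give maps $Z_i\to Z_{i+1}$. Any two exhaustions of $\KK$ by finite subcategories are cofinal in one another. Hence the sequence $\{Z_i\}$ does not depend on $\Psi$ or on the $m_n$, up to equivalence.

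\begin{prop}\label{level}
The space $Z_{i,n}$ is the classifying space of a $p$-local finite group, with Sylow subgroup $C_{R_n}(c_s\sigma_i)$ for some $s\in R_n$.
\end{prop}

\begin{proof}
Let $\Lambda=p^i\Gamma_n$, with generator $\gamma$ acting as $\sigma_i$. Set $\widehat Y=(Y_n)_{h\Lambda}$ and $\widehat R=R_n\rtimes\Lambda$. By (D), $\widehat Y$ is the classifying space of a $p$-local finite group. The natural map $B\widehat R\to\widehat Y$ is a subgroup. It has the largest possible order, because any subgroup of $\widehat Y$ has a subgroup of index at most $|\Lambda|$ that lifts to $Y_n$. So it is a Sylow subgroup.

The space $Y_n^{h\Lambda}$ is the fibre of $\Map(B\Lambda,\widehat Y)\to\Map(B\Lambda,B\Lambda)$ over the identity, and the component of the identity is equivalent to $B\Lambda$. The base point corresponds to $\gamma\in\widehat R$. Choose a conjugate $x$ of $\gamma$ in the fusion system of $\widehat Y$ such that $\langle x\rangle$ is fully centralized. It has the same image in $\Lambda$ as $\gamma$, so $x=s\gamma$ with $s\in R_n$. By (C), the corresponding component of $\Map(B\Lambda,\widehat Y)$ is the classifying space of a $p$-local finite group with Sylow subgroup $C_{\widehat R}(x)=C_{R_n}(x)\times\langle x\rangle$. This group maps onto $\Lambda$. Thus $Z_{i,n}$ is the connected covering defined by the map to $B\Lambda$, and (D) applies. Its subgroups are conjugate into the kernel $C_{R_n}(x)$, which is therefore a Sylow subgroup.
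\end{proof}

\begin{thm}\label{tower}
Parts {\rm(i)} and {\rm(ii)} of Theorem \ref{thmA} hold. Moreover, $Z_{i,n}\to Z_i$ is an equivalence when $n$ is large compared with $i$.
\end{thm}

\begin{proof}
\step{1} The sequence $\{Z_{i,n}\}_n$ stabilizes. The automorphism $\sigma|_T$ normalizes the finite group $\mathrm{Aut}_S(T)$. So for each $s\in S$, some power of $c_s\sigma_i|_T$ is a positive power of $\sigma|_T$. Hence
$$|C_S(c_s\sigma_i)|\le|S/T|\cdot|C_T(c_s\sigma_i)|$$
is finite, and bounded independently of $s$. The maps $Z_{i,n}\to Z_{i,n+1}$ are monic by Lemma \ref{null}(i). By Proposition \ref{level}, they are isomorphisms on Sylow subgroups for large $n$. The fusion systems then form an increasing sequence over a fixed finite group, which is eventually constant. From that point on the maps are equivalences.

\step{2} The Sylow subgroups. Take $n$ in the stable range and $s$ as in Proposition \ref{level}. For every $n'\ge n$, the group $C_{R_{n'}}(c_s\sigma_i)$ is a subgroup of $Z_{i,n'}$, so it equals $C_{R_n}(c_s\sigma_i)$. Thus the Sylow subgroup of $Z_i$ is $C_S(c_s\sigma_i)$. The map $Z_i\to Y$ restricts on it to the inclusion into $S$, so $\FF_i\subseteq\FF$ by (C).

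The group $C_S(\sigma_i)$ is also a subgroup of $Z_i$. We show that it has the largest order when $i$ is large. We may assume that $\sigma_i$ fixes a set of coset representatives for $T$. Then $|C_S(\sigma_i)|=|S/T|\cdot|C_T(\sigma_i)|$, and $\sigma_i$ commutes with each $w\in\mathrm{Aut}_S(T)$. Let $L=\Hom(\Z/p^\infty,T)\otimes\Q$. Then $|C_T(w\sigma_i)|$ is the $p$-part of $\det(1-w\sigma_i\mid L)$, and $\sigma_i\to1$ on $L$ in the $p$-adic topology. On $L^w$, the determinants of $1-w\sigma_i$ and $1-\sigma_i$ agree. On $L/L^w$, if this is nonzero, the first tends to $\det(1-w)\ne0$ and the second tends to $0$. Hence $|C_T(w\sigma_i)|\le|C_T(\sigma_i)|$ for large $i$, as required.

\step{3} The colimit and descent. For $i\ge m_n$ we have $Z_{i,n}\simeq Y_n$. Interchanging the homotopy colimits gives $\hocolim Z_i\simeq\hocolim Y_n$, whose $p$-completion is $Y$. The same identification and Theorem \ref{gon}(ii) give the last claim in (i). Finally, $\Z$ acts on $Z_j$ through $\Z/p^j$. For $m_n\ge j$, the homotopy fixed points of $p^i\Z/p^j\Z$ on $Y_n^{h(p^j\Gamma_n)}$ are $Y_n^{h(p^i\Gamma_n)}$. Taking base components and $n$ large proves (ii).
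\end{proof}

\subsection{An example}

The construction makes sense without unipotence, with larger cyclic groups $\Gamma_n$. In that generality Sylow's theorem can fail.

\begin{expl}\label{ex1}
Let $p\equiv1\pmod3$, and let $\omega\in\Z_p$ be a primitive cube root of unity. Let $\g$ be the $p$-local compact group of $T\rtimes\langle w\rangle$, where $T=(\Z/p^\infty)^2$ and $w=\mathrm{diag}(\omega,\omega^{-1})$. Let $\sigma$ be the Adams operation of degree $\omega(1+p)$. For $n\ge1$, it acts on the simply connected space $U_n=B(T[p^n]\rtimes\langle w\rangle)\pc$ through $\Z/3p^{n-1}$.

The space $U_1^{h\Z/3}$ is connected. On each coordinate axis of $T[p]$, the map $\sigma$ agrees with a power of $w$. Since $3$ is prime to $p$, both axes lift to subgroups of $U_1^{h\Z/3}$. They therefore lift to the base component of $U_n^{h\Z/3p^{n-1}}$, and to $(B\g)^{h\sigma}_0$. If one of these spaces had a Sylow subgroup, its image in $T$ would contain $T[p]$, and $\sigma$ would agree on $T[p]$ with a power of $w$. This is false. So none of them is the classifying space of a $p$-local finite group.
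\end{expl}

\section{A recognition theorem for $p$-local finite groups}\label{Srec}

The following criterion is the main tool in the proof of Theorem \ref{thmB}.

\begin{thm}\label{recog}
Let $Z$ be a connected space, $X$ a $p$-compact group, and $u\colon Z\to BX$ a map. Suppose that the following hold for all finite $p$-groups $Q$.
\begin{enumerate}[\rm(R1)]
\item The homotopy groups of each component of $\Map(BQ,Z)$ are finite $p$-groups.
\item The fibre $F_\rho$ of $\Map(BQ,Z)\to\Map(BQ,BX)$ over any point $\rho$ is $\F_p$-finite, and has no homology in degrees above $\dim C_X(\rho)$.
\item The orders of the subgroups of $Z$ are bounded.
\end{enumerate}
Then $Z$ is the classifying space of a $p$-local finite group.
\end{thm}

\subsection{Preliminary results}

Assume (R1) and (R2), let $F$ be the fibre of $u$, and set $d=\dim X$. Then $F$ is $\F_p$-finite, and it is $p$-complete by \cite[II.5.1]{BK}. By (A), both $F$ and $X$ admit only null pointed maps from $BV$, with contractible pointed mapping spaces. It follows that $Z$ has property (N) and that $u$ is monic. Also $[BV,Z]$ is finite, by (B) and (R2).

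\begin{lmm}\label{cover}
Let $BP\to BX$ be a subgroup.
\begin{enumerate}[\rm(i)]
\item $H_k(X/P)=0$ for $k>d$.
\item If $P\ne1$, then every $P$-invariant class in $H_d(X)$ maps to zero in $H_d(X/P)$.
\item If $X$ is connected, then the image of $H^d(X/P;\Z_p)\to H^d(X;\Z_p)$ lies in $|P|\cdot H^d(X;\Z_p)$.
\end{enumerate}
\end{lmm}

\begin{proof}
The map $X\to X/P$ is a regular covering with group $P$. Let $d'$ be the top degree of $H_*(X/P)$. Every finite $\Z_p[P]$-module has a filtration with quotients $\F_p$. Hence $d\le d'$, and on such modules $H_{d'}(X/P;-)$ is left exact and $H^{d'}(X/P;-)$ is right exact. By left exactness, the transfer identifies $H_{d'}(X/P)$ with $H_{d'}(X)^P$. Thus $d'=d$. Part (ii) follows, since the transfer followed by the projection is multiplication by $|P|$.

By right exactness and passage to the limit, the transfer $H^d(X;\Z_p)\to H^d(X/P;\Z_p)$ is onto. Its composite with the restriction is the sum of the elements of $P$. These act trivially when $BX$ is simply connected, which proves (iii).
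\end{proof}

The next lemma is well known.

\begin{lmm}\label{locfin}
Let $M$ be an unstable $H^*(BX)$-module that is finitely generated over $H^*(BX)$ and locally finite over the Steenrod algebra. Then $M$ is finite.
\end{lmm}

\begin{proof}
Let $m\in M$ be homogeneous and let $a\in H^{2k}(BX)$, with $k>0$. Write $P^j=Sq^{2j}$ if $p=2$. For $p^s>\deg m$, instability and the Cartan formula give $P^{kp^s}(a^{p^s}m)=a^{p^{s+1}}m$. By local finiteness, $a^Nm=0$ for some $N$. Since $H^*(BX)$ is noetherian, $m$ generates a finite submodule.
\end{proof}

\begin{prop}\label{detect}
Assume {\rm(R1)} and {\rm(R2)}. Let $Z'$ be a finite disjoint union of classifying spaces of $p$-local finite groups with nontrivial Sylow subgroups. Let $\theta\colon Z'\to Z$ be a monic map that induces an equivalence between the spaces of essential maps from $BV$. If $Z'\neq\emptyset$, then $\theta$ is an equivalence. If $Z'=\emptyset$, then $Z$ is contractible.
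\end{prop}

\begin{proof}
We regard $\theta$ as an inclusion.

\step{1} $H_*(Z,Z')$ is finite. The rings $H^*(Z)$ and $H^*(BP)$, for $P$ a subgroup of $Z$, are finitely generated $H^*(BX)$-modules, by the Serre spectral sequence. So is $H^*(Z')$, which embeds in the cohomology of the Sylow subgroups of $Z'$. By (A) and the hypothesis, $\overline T_V\theta^*$ is an isomorphism. Thus the kernel and cokernel of $\theta^*$ are locally finite, and Lemma \ref{locfin} applies.

\step{2} A transfer map. Let $F'$ be the fibre of $Z'\to BX$, so that $(F,F')\to(Z,Z')$ is a fibration with fibre $X$. Choose a nonzero class $[X]\in H_d(X)$ invariant under the $p$-group $\pi_1(BX)$. Together with the edge homomorphism of the top row of the Serre spectral sequence, it defines
$$t\colon H_k(Z,Z')\to H_k(Z,Z';H_d(X))\to H_{k+d}(F,F').$$
This construction is natural for pairs of spaces over $BX$, and commutes up to sign with boundary maps.

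Suppose that $H_*(Z,Z')\neq0$, and let $c$ be its top degree. Then homology vanishes above degree $c$ with coefficients in any finite $\F_p[\pi_1BX]$-module. So the first map in $t$ is injective for $k=c$, and no differential reaches its target. Hence $t$ is injective in degree $c$.

\step{3} The map $t\colon H_k(Z')\to H_{k+d}(F')$ is zero for all $k$. By (C), $H_*(Z')$ is spanned by the images of $H_*(BP)$, where $P$ runs over the Sylow subgroups of the components. The map $t\colon H_k(BP)\to H_{k+d}(X/P)$ vanishes by Lemma \ref{cover}, using (i) for $k>0$ and (ii) for $k=0$.

\step{4} Suppose that $c\ge1$. Then $H_{c+d}(F)=0$ by (R2), so $\partial\colon H_{c+d}(F,F')\to H_{c+d-1}(F')$ is injective. Thus $\partial t$ is injective on $H_c(Z,Z')$. But $\partial t=\pm t\partial=0$ by Step 3, a contradiction. Hence $H_k(Z,Z')=0$ for $k\ge1$. Since $Z$ is connected, either $Z'=\emptyset$ and $Z$ is acyclic, or $\theta$ is a homology equivalence. Both spaces are $p$-complete, and the result follows.
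\end{proof}

\subsection{Proof of the recognition theorem}

\begin{proof}[Proof of Theorem \ref{recog}]
We use induction on the largest order of a subgroup of $Z$. If it is $1$, then $Z$ is contractible by Proposition \ref{detect}. Assume that it is greater than $1$. For an essential map $v\colon BV\to Z$, write $Z_v=\Map(BV,Z)_v$.

\step{1} Each $Z_v$ is the classifying space of a $p$-local finite group.

The topological group $BV$ acts on $\Map(BV,U)$ by translation, for any space $U$. Let $U^\sharp\to B^2V$ be the Borel construction. Let $Q'$ be a finite $p$-group, and let $\alpha\colon BQ'\to B^2V$ classify a central extension $V\to Q\to Q'$. A lift of $\alpha$ to $U^\sharp$ is the same as a map to $U$ from the fibre $BQ$ of $\alpha$. This gives a natural fibration sequence, with fibre taken over $\alpha$,
\begin{equation}\label{sharp}
\Map(BQ,U)\to\Map(BQ',U^\sharp)\to\Map(BQ',B^2V).
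\end{equation}

Let $\overline Z\subseteq Z^\sharp$ and $B\overline X\subseteq(BX)^\sharp$ be the components of $v$ and $uv$. The loop space $\overline X$ is the fibre of the subgroup $BV\to BC_X(uv)$, so it is a $p$-compact group. We check the hypotheses for $\overline Z\to B\overline X$. Condition (R1) follows from \eqref{sharp}.

For (R2), let $\rho'\colon BQ'\to B\overline X$ correspond to $\rho\colon BQ\to BX$. By \eqref{sharp}, the fibre over $\rho'$ is a union of components of $F_\rho$. Looping \eqref{sharp} gives a fibration sequence $C_X(\rho)\to C_{\overline X}(\rho')\to\Map(BQ',BV)$, and the components of the base are equivalent to $BV$. So the identity component of $C_X(\rho)$ is a regular covering, of degree $1$ or $p$, of that of $C_{\overline X}(\rho')$. Hence $\dim C_X(\rho)\le\dim C_{\overline X}(\rho')$.

Finally, a subgroup $BQ'\to\overline Z$ pulls back to a map $BQ\to Z_v$, whose composite with evaluation is $v$ on $BV$. On any other subgroup of order $p$, the map to $Z_v$ is essential, because it covers an essential map to $\overline Z$. By Lemma \ref{null}(i), $Q$ is a subgroup of $Z$, of order $p|Q'|$. So the induction hypothesis applies to $\overline Z$. Since $Z_v\to\overline Z$ is a principal $BV$-fibration, the claim follows from (D).

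\step{2} For each $v$ there are a subgroup $(R_v,g)$ of $Z$ and an element $y_v\in Z(R_v)$ of order $p$, with $g_{y_v}\simeq v$, such that:
\begin{enumerate}[(a)]
\item the adjoint of $g\circ B\mu_{y_v}$ is a Sylow subgroup $BR_v\to Z_v$;
\item if $(P,f)$ is a subgroup of $Z$, and $x\in Z(P)$ has order $p$ with $f_x\simeq v$, then some morphism $P\to R_v$ sends $x$ to $y_v$.
\end{enumerate}

Let $h\colon BR_v\to Z_v$ be a Sylow subgroup, and let $g$ be its composite with evaluation. Then $g$ is a subgroup by Lemma \ref{null}(i). The translation action extends $h$ to a map $BR_v\times BV\to Z_v$. By (C) this is homotopic to $h\circ B\mu$ for a homomorphism $\mu\colon R_v\times V\to R_v$. After composing $\mu$ with an automorphism in the fusion system of $Z_v$, we may assume that it is the identity on $R_v$. Then $\mu=\mu_{y_v}$ for some central $y_v$, and evaluation gives (a).

In (b), the adjoint of $f\circ B\mu_x$ factors through $h$. So there is $\varphi\colon P\to R_v$ with
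$$g\circ B\bigl(\mu_{y_v}\circ(\varphi\times1)\bigr)\simeq f\circ B\mu_x.$$
Restricting to $P$ shows that $\varphi$ is a morphism. Restricting to the subgroup generated by $(x,-1)$ shows that $\varphi(x)=y_v$.

\step{3} Call a subgroup of $Z$ \emph{maximal} if every morphism out of it is an isomorphism. By (R3), every subgroup maps to a maximal one. We claim that two maximal subgroups that receive morphisms from the same nontrivial subgroup are isomorphic.

Suppose not, and choose a counterexample $P\leftarrow D\to P'$ with $|D|$ as large as possible. By maximality, $D$ is proper in both groups. So its normalizers $N\le P$ and $N'\le P'$ are larger than $D$. They act on $D$ by automorphisms in the category of subgroups of $Z$. After composing $D\to P'$ with such an automorphism, both act through the same Sylow $p$-subgroup of this automorphism group. That Sylow subgroup fixes some $x\in Z(D)$ of order $p$. Thus $x$ is central in both $N$ and $N'$. By Step 2(b), both groups map to the same $R_v$, and hence to the same maximal subgroup $P''$. The choice of $D$ gives $P\cong P''\cong P'$, a contradiction.

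\step{4} Let $(P,f)$ be a nontrivial maximal subgroup. Let $\mathcal E$ be the fusion system over $P$ whose morphisms are the morphisms of subgroups of $Z$. We show that $\mathcal E$ is saturated, using (E).

Let $\mathfrak X$ be the set of $y\in P$ of order $p$ with $|C_P(y)|=|R_{f_y}|$. For such $y$, Step 2(b) identifies the pair $(C_P(y),y)$ with $(R_v,y_v)$, where $v=f_y$. If $x\in P$ has order $p$, then $R_{f_x}$ maps to $P$ by Step 3. The image of $y_{f_x}$ lies in $\mathfrak X$ and is $\mathcal E$-conjugate to $x$. This is the first condition in (E), and the second is Step 2(b).

For the third, let $y\in\mathfrak X$ and $v=f_y$. We show that $C_{\mathcal E}(y)$ is the fusion system of $Z_v$. An injection $\varphi\colon Q\to C_P(y)$, with $Q\le C_P(y)$, lies in the latter if and only if the homomorphisms
$$\mu_y,\ \ \mu_y\circ(\varphi\times1)\colon Q\times V\to P$$
induce homotopic maps to $Z$. This certainly holds if $\varphi$ lies in $C_{\mathcal E}(y)$. Conversely, suppose that it holds. The two kernels have order at most $p$, so they are equal, as $f$ is a subgroup. Hence $\varphi$ extends to $Q\langle y\rangle$ and fixes $y$. The extension lies in $\mathcal E$, because $Q\times V\to Q\langle y\rangle$ has a section.

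\step{5} The map $f$ extends to the classifying space of a $p$-local finite group with fusion system $\mathcal E$.

Choose $y\in Z(P)$ of order $p$ and set $v=f_y$. Then $y\in\mathfrak X$, since $P$ is maximal. An $\mathcal E$-centric subgroup $Q$ contains $y$ and is $C_{\mathcal E}(y)$-centric. By (C) and Lemma \ref{null}(ii), the natural maps give equivalences
$$BZ(Q)\simeq\Map(BQ,Z_v)_{h|_{BQ}}\simeq\Map(BQ,Z)_{f|_{BQ}}.$$
Therefore, for centric $Q$ and $Q'$, the space of maps $BQ\to BQ'$ over $Z$ is homotopy discrete, with set of components $\mathrm{Inn}(Q')\backslash\Hom_{\mathcal E}(Q,Q')$. The spaces $BQ$ over $Z$ thus form a homotopy coherent diagram on the centric orbit category. By (F), its homotopy colimit is the nerve of a centric linking system. The resulting map to $Z$ extends over the $p$-completion.

\step{6} Let $\theta\colon Z'\to Z$ be the disjoint union of the maps in Step 5, one for each isomorphism class of nontrivial maximal subgroups. By Step 3, $\theta$ induces a bijection on homotopy classes of essential maps from $BV$. In particular the union is finite. For $y\in\mathfrak X$, the induced map from the component of $y$ in $\Map(BV,Z')$ to $Z_{f_y}$ is an isomorphism on Sylow subgroups and fusion systems, by Step 4. So it is an equivalence. Proposition \ref{detect} now shows that $\theta$ is an equivalence.
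\end{proof}

\section{Homotopy fixed points of $p$-compact groups}\label{Scomp}

We now apply Theorem \ref{recog} to homotopy fixed points, and then compare the outcome with the spaces of Section \ref{Sfix}.

\subsection{Nondegenerate self-equivalences}

\begin{lmm}\label{poly}
Let $A$ be a polynomial algebra over $\Q_p$ on finitely many generators of positive even degree, and let $\sigma$ be a graded automorphism. Let $I(A)$ be the ideal generated by the elements $\sigma(a)-a$. If $1-\sigma$ is invertible on $\Ind(A)$, then $I(A)=A^{>0}$. Otherwise $A/I(A)$ has positive Krull dimension.
\end{lmm}

\begin{proof}
The first claim is Nakayama's lemma. For the second, suppose that $1-\sigma$ is singular on $\Ind(A)$ in degree $k$. Divide by the $\sigma$-stable ideal generated by the generators of degree less than $k$. The quotient is a polynomial algebra on generators $a_1,\dots,a_m$, say, and the image of $I(A)$ is generated by the elements $\sigma(a_j)-a_j$. Those of degree $k$ are linearly dependent. So this ideal needs fewer than $m$ generators, and Krull's theorem applies.
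\end{proof}

The following is Theorem \ref{thmB}.

\begin{thm}\label{lang}
Let $\sigma$ be a pointed self-equivalence of the classifying space of a $p$-compact group $X$. Then $Z=(BX)^{h\sigma}_0$ is the classifying space of a $p$-local finite group if and only if $\sigma$ is nondegenerate.
\end{thm}

\begin{proof}
The condition is necessary by (C) and \eqref{les}. Assume that $\sigma$ is nondegenerate. We check (R1)--(R3) for the projection $Z\to BX$, using that $\Map(BQ,Z)$ is a union of components of $\Map(BQ,BX)^{h\sigma}$.

\step{1} Condition (R2). The fibre of $\Map(BQ,BX)^{h\sigma}\to\Map(BQ,BX)$ over $\rho$ is the space of paths from $\rho$ to $\sigma\rho$. It is either empty or equivalent to $C_X(\rho)$, and $F_\rho$ is a union of its components.

\step{2} Condition (R1). Let $g\colon BQ\to Z$ be a map, which we may take to be pointed, and let $\rho$ be its composite to $BX$. Then $g$ makes $\sigma$ into a pointed self-equivalence of $M=\Map(BQ,BX)_\rho$, and the component of $g$ is $M^{h\sigma}_0$. The evaluation map $M\to BX$ is pointed and equivariant, and has $\F_p$-finite fibre. By the Serre spectral sequence, $A'=H^*_{\Q}(\widetilde M)$ is a finitely generated module over $A=H^*_{\Q}(BX_0)$. By Lemma \ref{poly}, $I(A)=A^{>0}$. So $A'/I(A')$ is a quotient of the finite-dimensional algebra $A'/A^{>0}A'$. The same lemma shows that $\sigma$ is nondegenerate on $M$, and \eqref{les} gives (R1).

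\step{3} Condition (R3). Let $BP\to Z$ be a pointed subgroup, and let $P_0$ be the kernel of $P\to\pi_1(BX)$. Then $BP_0$ lifts to the covering $(BX_0)^{h\sigma}$ of $Z$, and it is a subgroup of $BX_0$ by Lemma \ref{null}(i). Taking fibres over $BX_0$ of the maps $*\to BP_0\to(BX_0)^{h\sigma}$ factors the Lang map as
$$\ell\colon X_0\to X_0/P_0\to X_0.$$
The algebra $H^*_{\Q}(X_0)$ is exterior on generators dual to $\pi_*(X_0)\otimes\Q$, and $\ell$ induces $\sigma-1$ on homotopy groups. Hence $\ell^*$ acts on $H^{\dim X}(X_0;\Z_p)\cong\Z_p$ as multiplication by
$$\delta=\prod_{k\ge2}\det\bigl(\sigma-1\mid\pi_k(BX)\otimes\Q\bigr)\ne0.$$
By Lemma \ref{cover}(iii), $|P_0|$ divides $\delta$. Since $|P/P_0|\le|\pi_1(BX)|$, the order of $P$ is bounded.
\end{proof}

\subsection{Comparison with the fixed points}

In this subsection we assume Hypothesis \ref{hyp}, and that $Y=BX$ for a $p$-compact group $X$. By (C), $T$ is a discrete approximation to a maximal torus of $X$.

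\begin{lmm}\label{Wi}
Each $W_i$ is the classifying space of a $p$-local finite group.
\end{lmm}

\begin{proof}
Suppose that $\sigma_i$ is degenerate. By Lemma \ref{poly}, it fixes a $\overline{\Q}_p$-point, other than the origin, of the spectrum of $H^*_{\Q}(BX_0)$. By (B), the preimage of this point in $\Hom(\Z/p^\infty,T)\otimes_{\Z_p}\overline{\Q}_p$ is a nonempty finite set of nonzero vectors. These are permuted by $\sigma_i$. So some power of $\sigma$ has $1$ as an eigenvalue and has infinitely many fixed points in $T$, contrary to hypothesis. Now apply Theorem \ref{lang}.
\end{proof}

Fix $i$. Call a subgroup $(Q,g)$ of $W_i$ \emph{toral} if the corresponding component $M$ of $\Map(BQ,Y)$ has $\pi_k(M)=0$ for all $k\ge3$.

\begin{lmm}\label{lift}
Every centric subgroup of $W_i$ is toral. If $(Q,g)$ is toral, then exactly one element of $\colim_n[BQ,Y_n^{h(p^i\Gamma_n)}]$ maps to the class of $g$.
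\end{lmm}

\begin{proof}
To simplify notation take $i=0$. By (C) and Theorem \ref{gon}(ii), $\colim[BQ,Y_n]=[BQ,Y]$. Represent the image of $g$ by an injection $\rho\colon Q\to S$ with fully centralized image. Set $C=C_S(\rho(Q))$ and $M_n=\Map(BQ,Y_n)_{B\rho}$. For large $n$, the space $M_n$ is defined and is invariant under $\sigma$. The Sylow map $BC\to M$ factors through $\hocolim M_n$.

By (C), the finite group $H^k(M)$ injects into $H^k(BC)=\lim H^k(B(C\cap R_n))$, and hence into some $H^k(M_n)$. By Lemma \ref{unip}, $\sigma$ is unipotent on $M$, pointed by $g$. If $Q$ is centric, then $M^{h\sigma}_0\simeq BZ(Q)$. By \eqref{les}, $1-\sigma$ is onto on $\pi_k(M)$ for $k\ge3$. It is also nilpotent modulo $p$, so these groups vanish. This proves the first claim.

Now let $Q$ be toral. Then $M$ is the classifying space of a $p$-compact toral group, so $BC\to M$ is a $p$-completion, with fibre $K(\pi_2(M)\otimes\Q,1)$ \cite[\S6]{DW}. Each $M_n$ is the classifying space of a $p$-local finite group, with Sylow subgroup $D_n$ say, and $M_n\to M$ is monic. All automorphisms in its fusion system are therefore induced by conjugation in $C$, and have $p$-power order. By Alperin's fusion theorem, $M_n\simeq BD_n$.

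Thus $\hocolim M_n=BD$ for a locally finite $p$-group $D$. Such a group has no higher cohomology with rational coefficients. So $BD\to M$ lifts to $BC$, uniquely up to homotopy. The lift $D\to C$ is injective because each $M_n\to M$ is monic. It is surjective because $BC\to M$ factors through $BD$.

It follows that the equivariant map $BD\to M$ has fibre $K(\pi_2(M)\otimes\Q,1)$. At the point $g$, the map $1-\sigma$ is invertible on $\pi_2(M)\otimes\Q$, by Lemma \ref{Wi}, (C) and \eqref{les}. So the fibre of $(BD)^{h\sigma}\to M^{h\sigma}$ over $g$ is contractible, and exactly one component of $(BD)^{h\sigma}$ lies over that of $g$.

It remains to see that the map
$$\colim\pi_0(M_n^{h\Gamma_n})\to\colim\pi_0(M_n^{h\sigma})=\pi_0((BD)^{h\sigma})$$
is bijective. The set $\pi_0(M_n^{h\sigma})$ consists of the $D_n$-conjugacy classes of lifts of the generator of $\Gamma_n$ to the finite $p$-group $\pi_1((M_n)_{h\Gamma_n})$. The set $\pi_0(M_n^{h\Gamma_n})$ is the subset of classes of order $|\Gamma_n|$. This gives injectivity. Every lift has $p$-power order, and so defines a homotopy fixed point of $\Gamma_{n'}$ for all large $n'$. This gives surjectivity.
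\end{proof}

\begin{thm}\label{compare}
If $Y$ is the classifying space of a $p$-compact group, then $\kappa_i\colon Z_i\to W_i$ is an equivalence for all $i\ge0$.
\end{thm}

\begin{proof}
Suppose first that $i\ge m_0$, so that $R_0$ is a subgroup of $Z_i$. Since $R_0^\bullet=S$, the centralizers of $R_0$ and $S$ in $\g$ agree \cite[Lemma 1.23]{Go2}, and have classifying space $BZ(S)\pc$. Thus $R_0$ is a toral subgroup of $W_i$.

Let $(P,g)$ be a Sylow subgroup of $W_i$. By Lemma \ref{lift}, $g$ has a unique lift $\widetilde g$. Some morphism $R_0\to P$ exists, and by uniqueness the restriction of $\widetilde g$ along it is the given subgroup of $Z_i$. Hence $\widetilde g$ lands in the base component, and is a subgroup of $Z_i$. The monic map $\kappa_i$ is therefore an isomorphism on Sylow subgroups.

Let $Q\le P$ be centric in $W_i$, and let $\alpha$ be an automorphism of $Q$ in the fusion system of $W_i$. Then $\widetilde g|_{BQ}$ and $\widetilde g|_{BQ}\circ B\alpha$ both lift $g|_{BQ}$. By Lemma \ref{lift} and Theorem \ref{tower}, they are homotopic in $Z_i$. By Alperin's fusion theorem the two fusion systems agree, so $\kappa_i$ is an equivalence.

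For arbitrary $i$, choose $j\ge\max\{i,m_0\}$. The equivalence $\kappa_j$ is equivariant for $p^i\Z/p^j\Z$. The map that it induces on base components of homotopy fixed points is $\kappa_i$, by Theorem \ref{tower}.
\end{proof}

\section{Homotopy fixed points in general}\label{Sgen}

We now show that the hypothesis of Theorem \ref{compare} is necessary. The argument applies to spaces much more general than $B\g$.

\begin{thm}\label{converse}
Let $U$ be a connected space of finite $p$-type with property {\rm(N)}, and let $\sigma$ be a pointed self-equivalence that is unipotent on $U$. Suppose that $Z=U^{h\sigma}_0$ has finite fundamental group and noetherian cohomology. Then $U$ is the classifying space of a $p$-compact group.
\end{thm}

\begin{proof}
The space $\widetilde U^{h\sigma}$ is a regular covering of $Z$ of $p$-power degree, so its cohomology is a finitely generated $H^*(Z)$-module. We may therefore assume that $U$ is simply connected. Let $X=\Omega U$ and $H=H^*(X)$. This is a connected graded-commutative Hopf algebra, and we must show that it is finite.

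\step{1} Every element of $H^{>0}$ is nilpotent. As a space, $X$ is the product of a $p$-completed torus and a space $X'$ of finite $p$-type. By (N), $\Map(BV,X')\simeq X'$. By (A), $H^*(X')$ is locally finite, and the claim follows.

Let $H_m\subseteq H$ be the subalgebra generated by the elements of degree at most $m$. It is a finite, $\sigma$-stable Hopf subalgebra. In particular it is preserved by $\ell^*$.

\step{2} The ideal $J=\Ker(\ell^*\colon H\to H)$ is nilpotent. Consider the fibration sequence
$$X\xrightarrow{\ \ell\ }X\xrightarrow{\ j\ }Z.$$
Choose elements $x_1,\dots,x_r\in H^*(Z)$ of positive even degree such that $H^*(Z)$ is finite over the subalgebra they generate. By Step 1, after passing to powers we may assume that $j^*x_k=0$ for all $k$.

We regard cochains as commutative $H\F_p$-algebras. Let $K$ be the Koszul complex of $C^*(Z)$ on these elements, that is, the tensor product of the cofibres of the $x_k$. Its cohomology is finitely generated, and each $x_k$ acts nilpotently on it, so it is finite. Since $C^*(Z)$ is coconnective with $H^0=\F_p$, filtering by cohomological degree builds $K$ from finitely many shifts of the module $\F_p$, say $N$ of them; compare \cite[\S3]{DGI}.

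The group $\pi_1(Z)$ is a finite $p$-group, by \eqref{les}. By the Eilenberg--Moore theorem \cite{Dw}, $\F_p\otimes_{C^*(Z)}C^*(X)$ is $C^*(X)$ with the module structure induced by $\ell$. Its cohomology is annihilated by $J$. Hence $J^N$ annihilates the cohomology of $K\otimes_{C^*(Z)}C^*(X)$. That cohomology is a nonzero free $H$-module, because $j^*x_k=0$. Thus $J^N=0$.

\step{3} A lower bound for the image of $\ell^*$. By Step 2, there is a nonzero $h\in H$ with $Jh=0$. Choose $n$ with $h\in H_n$. For $m\ge n$, the algebra $H_m$ is free over $H_n$ \cite[Theorem 4.4]{MM}. Expanding in a basis shows that the annihilator of $h$ in $H_m$ is contained in $H_m\cdot H_n^{>0}$. Therefore
\begin{equation}\label{lower}
\dim\ell^*(H_m)\ge\dim H_m/\dim H_n.
\end{equation}

\step{4} An upper bound. Let $\overline H_m$ be the quotient of $H_m$ by the Hopf ideal generated by the elements $\sigma(a)-a$. It represents the subgroup of $\sigma$-fixed points in the group functor represented by $H_m$. If $\sigma(g)=g$, then $\ell(gx)=\ell(x)$. Hence $\ell^*(H_m)$ lies in the coinvariants of $H_m$ as a left $\overline H_m$-comodule. By \cite[Theorem 4.7]{MM}, these have dimension $\dim H_m/\dim\overline H_m$. Comparing with \eqref{lower} gives
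$$\dim\overline H_m\le\dim H_n\qquad\text{for all }m\ge n.$$

Now $\Ind(\overline H_m)$ is the cokernel of $1-\sigma$ on the part of $\Ind(H)$ of degree at most $m$. By Lemma \ref{unip}, this cokernel is nonzero in every such degree in which $\Ind(H)$ is nonzero. So $\Ind(H)$ is nonzero in at most $\dim H_n$ degrees. Hence $H=H_m$ for some $m$, and $H$ is finite.
\end{proof}

If $\sigma$ is a unipotent automorphism of $\g$, then each $\sigma_i$ is unipotent on $B\g$. By (C) and Theorem \ref{converse}, $W_i$ can be the classifying space of a $p$-local finite group only if $B\g$ is the classifying space of a $p$-compact group. With Theorems \ref{tower} and \ref{compare}, this completes the proof of Theorem \ref{thmA}. The following is Theorem \ref{thmC}.

\begin{thm}
Let $\sigma$ be an automorphism of $\g$ with prime-to-$p$ part $\tau$, and let $U$ be the base component of $(B\g)^{h\langle\tau\rangle}$. Then $(B\g)^{h\sigma}_0$ is the classifying space of a $p$-local finite group if and only if $\sigma$ is nondegenerate and $U$ is the classifying space of a $p$-compact group.
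\end{thm}

\begin{proof}
Write $\sigma=\tau\upsilon$ on the model $Y$ of $B\g$. Since $\tau$ has order prime to $p$, the homotopy fixed point spectral sequence gives $\pi_k(U)=\pi_k(Y)^\tau$ for $k\ge1$. Thus $U$ has finite $p$-type. It has property (N) by Lemma \ref{null}(i). The map $\sigma$ acts on $U$, and agrees with $\upsilon$ on its homotopy groups. So it is unipotent on $U$.

For $k\ge2$, let $E$ be the $\tau$-invariant complement of $\pi_k(Y)^\tau$ in $\pi_k(Y)$. On $E/p$, a large $p$-power iterate of $\sigma$ equals a generator of $\langle\tau\rangle$, which has no nonzero fixed vector. Hence $1-\sigma$ is invertible on $E$. On the finite group $\pi_1(Y)$, the automorphism $\tau$ is a power of $\sigma$, so $\pi_1(U)^\sigma=\pi_1(Y)^\sigma$. By \eqref{les}, the map
$$U^{h\sigma}_0\to(B\g)^{h\sigma}_0$$
is an equivalence. In particular, $\sigma$ is nondegenerate on $U$ if and only if it is nondegenerate on $B\g$.

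If this space is the classifying space of a $p$-local finite group, then $\sigma$ is nondegenerate by (C), and Theorem \ref{converse} applies to $U$. The converse is Theorem \ref{lang}.
\end{proof}

\begin{rmk}
Let $p$ be odd, and let $\g$ be the $p$-local compact group of $(\Z/p^\infty)^2\rtimes\{\pm1\}$. Then $B\g$ is simply connected and $H^*_{\Q}(B\g)=\Q_p[x,y]^{\{\pm1\}}$ is not polynomial. So $B\g$ is not the classifying space of a $p$-compact group. Let $\sigma$ be the Adams operation of degree $1+p$. Every $Z_i$ is the classifying space of a $p$-local finite group, whereas by Theorem \ref{converse} no $(B\g)^{h\sigma_i}$ even has noetherian cohomology.
\end{rmk}

\end{document}
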